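\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.4cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Heis}{\mathbf{Heis}(3)}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\cc}{\mathcal{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\area}{area}
\newcommand{\Auttop}{\Aut^{top}}

\title{Continuous strict path structures with large automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
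We classify the strict path structures with non-compact automorphism group on compact three-manifolds, with no differentiability assumption. Either the Reeb flow is topologically Anosov, or it is periodic and the structure comes from a hyperbolic homeomorphism of the torus. Under the Dini condition, which we show to be optimal, these systems are Anosov. In class $\cc^{1,1}$ they are algebraic, which fails in every class $\cc^{1,\alpha}$ with $\alpha<1$.
\end{abstract}

\section{Introduction}

According to a principle put forward by D'Ambra and Gromov \cite{DG}, rigid geometric structures on compact manifolds with a non-compact automorphism group should be rare enough to be classified. The theorems supporting this principle, such as those of \cite{G,Z,Fr} in dimension three, differentiate the structure several times. However, the structures produced by hyperbolic dynamics are seldom twice differentiable.

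In this paper we carry one of these classifications down to continuous structures. No connection is available in that setting. We replace it by an estimate at a fixed small scale, which comes from the invariant volume and from the order that the structure defines on nearby points.

\subsection{Strict path structures of low regularity}

A \emph{strict path structure} on a three-manifold $M$ is a triple $\Tm=(E^1,E^2,\theta)$, where $\theta$ is a contact form and $E^1$, $E^2$ are line fields with $E^1\oplus E^2=\ker\theta$. We write $R$ for the Reeb field and $\Aut(\Tm)$ for the group of $\cc^1$ diffeomorphisms preserving $\Tm$, with the compact-open topology. Throughout, $M$ is compact, connected and without boundary.

There are two homogeneous models, given by left-invariant structures on $\Heis$ and $\widetilde{\SL}(2,\R)$. The second is also invariant under right translations by the preimage $\tilde A$ of the diagonal subgroup. Our starting point is the following theorem of Falbel, Mion-Mouton and Veloso.

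\begin{thm}[\cite{FMV}]\label{thm:FMV}
Assume that $\Aut(\Tm)$ is non-compact, and that $\Tm$ is either $\cc^3$, or $\cc^2$ with a dense orbit of local automorphisms. Then one of the following holds.
\begin{enumerate}
\item After multiplying $\theta$ by a constant, $(M,\Tm)$ is a quotient of $\widetilde{\SL}(2,\R)$ by a discrete subgroup of $\widetilde{\SL}(2,\R)\times\tilde A$ acting freely and properly.
\item A finite covering of $(M,\Tm)$ is a quotient of $\Heis$ by a cocompact lattice.
\end{enumerate}
\end{thm}

We call $\Tm$ \emph{continuous} if $E^1$, $E^2$, $\theta$ and the distributional derivative $d\theta$ are continuous. The natural symmetry group of such a structure is the group $\Auttop(\Tm)$ of \emph{topological automorphisms}. These are the homeomorphisms preserving the volume, the integral curves of $E^1$ and of $E^2$, and the parametrized integral curves of $R$. This group contains $\Aut(\Tm)$, and is non-compact as soon as $\Aut(\Tm)$ is not equicontinuous. Precise definitions are given in section \ref{section:def}. Our main result is the following.

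\begin{thm}\label{thm:C0}
Let $\Tm$ be a continuous strict path structure on $M$ such that $\Auttop(\Tm)$ is non-compact. Then $E^1$, $E^2$ and $R$ are uniquely integrable, the Reeb flow consists of topological automorphisms, and one of the following holds.
\begin{enumerate}
\item The Reeb flow is topologically Anosov, and its strong stable and unstable foliations are those of $E^1$ and $E^2$, in some order.
\item On the covering of degree at most two which orients $E^1$, the Reeb flow is a free circle action, and defines a non-trivial circle bundle over $\T^2$. Some topological automorphism induces a homeomorphism of $\T^2$ conjugate to a hyperbolic linear automorphism, and the leaves of $E^1$ and $E^2$ project onto its unstable and stable leaves.
\end{enumerate}
\end{thm}

We call $\Tm$ \emph{Dini} if $E^1$, $E^2$, $\theta$ and $d\theta$ have a modulus of continuity $\omega$ with $\int_0^1\omega(r)\frac{dr}{r}<\infty$. H\"older structures are Dini. This small amount of regularity makes the hyperbolicity infinitesimal.

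\begin{thm}\label{thm:Dini}
Let $\Tm$ be a continuous strict path structure on $M$ which is Dini, or whose line fields are $\cc^1$. If $\Aut(\Tm)$ is non-compact, then the Reeb flow is a $\cc^1$ flow of automorphisms, and one of the following holds.
\begin{enumerate}
\item The Reeb flow is Anosov, and $\{E^1,E^2\}=\{E^s,E^u\}$.
\item On the covering which orients $E^1$, the form $\theta$ is a connection on a non-trivial $\cc^1$ principal circle bundle over $\T^2$. The fields $E^1$ and $E^2$ are the horizontal lifts of the unstable and stable directions of an area-preserving $\cc^1$ Anosov diffeomorphism, induced by an automorphism of $\Tm$.
\end{enumerate}
\end{thm}

In both theorems the converse is immediate, since the dynamical systems in the conclusions are not equicontinuous. The Dini condition is the exact threshold between the two statements.

\begin{prop}\label{prop:sharp}
Let $\omega$ be a concave modulus with $\int_0^1\omega(r)\frac{dr}r=\infty$. There is a strict path structure on a compact three-manifold, with $\theta$ smooth and $E^1$, $E^2$ of modulus $O(\omega)$, such that $\Aut(\Tm)$ is not equicontinuous and neither conclusion of Theorem \ref{thm:Dini} holds.
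\end{prop}

Finally, we find the regularity from which only the homogeneous models survive.

\begin{thm}\label{thm:C11}
Assume that $E^1$, $E^2$, $\theta$ and $d\theta$ are Lipschitz, and that one of the two line fields is $\cc^{1,1}$. If $\Aut(\Tm)$ is non-compact, then $(M,\Tm)$ is $\cc^1$-isomorphic to one of the structures of Theorem \ref{thm:FMV}.
\end{thm}

This applies to all structures of class $\cc^{1,1}$. In particular, the dense orbit hypothesis of Theorem \ref{thm:FMV} is unnecessary. The statement fails in class $\cc^{1,\alpha}$ for every $\alpha<1$ (see paragraph \ref{subsection:examples}).

\subsection{Anosov flows and partially hyperbolic diffeomorphisms}

The closest earlier results assume that a hyperbolic system is given. Ghys \cite{G} classified the three-dimensional contact-Anosov flows with smooth invariant distributions. Hurder and Katok \cite{HK} determined the regularity of these distributions for smooth conservative Anosov flows, and showed that slightly more regularity forces smoothness. Mion-Mouton \cite{Mm} treated partially hyperbolic diffeomorphisms of contact type with smooth distributions.

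More recently, Leguil, Xu and Zhang \cite{LXZ} obtained the two families of Theorem \ref{thm:Dini} for a $\cc^\infty$ partially hyperbolic diffeomorphism preserving a $\cc^1$ contact form. They also obtained algebraic models when its stable and unstable distributions are $\cc^{1,1}$. Bonatti and Zhang \cite{BZ} proved a topological alternative of the same shape as Theorem \ref{thm:C0} for transitive $\cc^1$ partially hyperbolic diffeomorphisms with neutral center.

Here neither a hyperbolic automorphism nor a smooth one is given. The main point is to produce hyperbolicity from non-compactness alone, before knowing that the line fields are uniquely integrable.

\subsection{Relations to Lorentzian and Riemannian geometry}

A strict path structure defines a Lorentzian metric, so that the smooth case is also covered by the classification of Frances \cite{Fr}. For smooth metrics, the isometry group acts properly on the frame bundle, and Zeghib \cite{Z} used this to obtain hyperbolicity from non-equicontinuity. Section \ref{section:scale} is a substitute for this properness in the continuous case.

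It uses the familiar Lorentzian idea that the causal order and the volume determine the metric. The resulting approximation by linear maps is in the spirit of John's theorem on maps of small strain \cite{J}. The Dini condition then plays the same role as in the theorem of Calabi and Hartman on the differentiability of Riemannian isometries \cite{CH}.

\subsection*{Organization of the paper}

Section \ref{section:def} contains the definitions, the examples and some elementary facts on paths. In section \ref{section:scale} we show that every non-equicontinuous group of topological automorphisms has a hyperbolic element. Theorem \ref{thm:C0} is proved in section \ref{section:C0}, and Theorems \ref{thm:Dini} and \ref{thm:C11} in section \ref{section:regular}. The example of Proposition \ref{prop:sharp} is built in the appendix.

\section{Continuous strict path structures}\label{section:def}

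A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ vanishing exactly at $0$. It satisfies $\omega(Kr)\le K\omega(r)$ for $K\ge1$.

\begin{dfn}
\begin{enumerate}
\item A \emph{continuous strict path structure} is a triple $\Tm=(E^1,E^2,\theta)$, where $\theta$ is a continuous one-form whose distributional derivative is continuous, $\theta\wedge d\theta$ vanishes nowhere, and $E^1$, $E^2$ are continuous line fields spanning $\ker\theta$. We denote by $\mu$ the measure $|\theta\wedge d\theta|$.
\item A \emph{topological automorphism} is a homeomorphism $f$ preserving $\mu$, such that $f$ and $f^{-1}$ send integral curves of $E^i$ to integral curves of $E^i$ up to reparametrization ($i=1,2$), and solutions of $\dot x=R(x)$ to solutions.
\item A topological automorphism $f$ is \emph{hyperbolic} if the lengths of $f^{-n}(\alpha)$ and $f^n(\beta)$ tend to $0$ as $n\to+\infty$, uniformly over the integral curves $\alpha$ of $E^1$ and $\beta$ of $E^2$ of length at most $1$.
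\item We call a flow of topological automorphisms \emph{topologically Anosov} if one of its maps is hyperbolic.
\end{enumerate}
\end{dfn}

The Reeb field, defined by $\theta(R)=1$ and $d\theta(R,\cdot)=0$, is continuous. Integral curves exist by Peano's theorem, but are not assumed to be unique. We say that $\Tm$ is of class $\cc^{k,\alpha}$ if $E^1$, $E^2$ and $\theta$ are.

\subsection{Examples}\label{subsection:examples}

A smooth contact-Anosov flow preserves the structure $(E^u,E^s,\theta)$, which is $\cc^{1,\alpha}$ for all $\alpha<1$ by \cite{HK}. Such flows exist on some hyperbolic manifolds \cite{FH}.

For the second family, let $\bar f$ be a $\cc^1$ diffeomorphism of $\T^2$ which preserves a smooth area form $\Omega$ of total area $1$ and acts hyperbolically on homology. The isomorphism classes of $\R/\Z$-bundles with a connection of curvature $\Omega$ form a principal homogeneous space under $H^1(\T^2,\R/\Z)$. The map $\bar f$ acts affinely on it, and $1$ is not an eigenvalue of the linear part, so there is a fixed point. Hence $\bar f$ lifts to a $\cc^1$ diffeomorphism $f$ of a circle bundle $M$, preserving a smooth connection form $\theta$ of curvature $\Omega$. The horizontal lifts of two transverse continuous $\bar f$-invariant line fields then give a strict path structure. It is preserved by $f$, whose iterates are not equicontinuous.

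If $\bar f$ is smooth and Anosov, this structure is $\cc^{1,\alpha}$ for all $\alpha<1$, again by \cite{HK}. Suppose moreover that $\bar f$ has two periodic orbits with different Lyapunov exponents. Then the structure does not appear in Theorem \ref{thm:FMV}. Indeed $\pi_1(M)$ is nilpotent, which excludes the first family, and an automorphism of a quotient of $\Heis$ has the same exponents at all points (see \cite[\S2]{FMV} for both facts).

\subsection{Adapted charts and monotone paths}\label{subsection:paths}

A topological automorphism acts continuously on the orientations of $E^i$, because two integral curves through a point can be spliced there, and short integral curves form a compact family. It therefore lifts to the covering which orients $E^1$, and this covering also orients $E^2$. Equicontinuity is not affected by lifting, nor by passing to a subgroup of finite index.

We thus assume from now on that $E^1$ is oriented. We fix a smooth Riemannian metric, with distance $d$. Let $X_1$ be the positive unit vector field of $E^1$, define $X_2\in E^2$ by $d\theta(X_1,X_2)=1$, and put $X_3=R$. The dual coframe is $(\theta^1,\theta^2,\theta)$, and $d\theta=\theta^1\wedge\theta^2$. We denote by $G$ the group of topological automorphisms preserving the orientations of $E^1$ and $E^2$. For $f\in G\cap\Aut(\Tm)$, the differential of $f$ at $x$ has matrix $D_{\lambda_f(x)}$ in our frame, where $\lambda_f>0$ and
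$$D_\lambda=\diag(\lambda,\lambda^{-1},1).$$

The \emph{adapted chart} at $x$ is $v\in\R^3\mapsto\exp_x(\sum v_iX_i(x))$. It depends continuously on $x$. We put $|v|=|v_1|+|v_2|+|v_3|$, and denote by $B_x(r)$ the ball $\{|v|\le r\}$ of this chart. There is a modulus $\omega$ such that, for all $x$ and all small $r$,
\begin{equation}\label{eq:omega}
|X_i-e_i|\le\omega(r)\quad\text{and}\quad\Big|\frac{d\mu}{dv}-1\Big|\le\omega(r)\quad\text{on }B_x(r).
\end{equation}
If $\Tm$ is Dini, we choose $\omega$ satisfying the Dini condition.

An \emph{$i$-arc} is a compact piece of an integral curve of $X_i$ (a \emph{positive} arc) or of $-X_i$. It may be reduced to a point. From now on its \emph{length} is the time spent along it. A \emph{path} $\gamma$ is a finite concatenation of arcs, and $\ell(\gamma)\in\R^3$ is the vector whose coordinate $\ell_i(\gamma)$ is the sum of the signed lengths of its $i$-arcs.

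A path is \emph{monotone}, of type $\sigma\in\{\pm1\}^3$, if all its $i$-arcs have sign $\sigma_i$. Its length is then $|\ell(\gamma)|$. A path is \emph{elementary} if it consists of a $1$-arc, a $2$-arc and a $3$-arc, in this order. Elementary paths are monotone. Elements of $G$ preserve the index and sign of every arc, and the length of $3$-arcs.

\begin{lemma}\label{lemma:paths}
The following holds for all $x$ and all small $r$.
\begin{enumerate}
\item If a path $\gamma\subset B_x(r)$ of length $L$ goes from $u$ to $v$, then $|v-u-\ell(\gamma)|\le\omega(r)L$. If $\gamma$ is monotone, then $L\le2|v-u|$.
\item Any two points $u,v\in B_x(r)$ are joined by an elementary path of length at most $2|v-u|$, contained in $B_x(10r)$.
\end{enumerate}
\end{lemma}
\Pf
The first claim follows by integrating \eqref{eq:omega}. For the second, replace the $X_i$ by smooth approximations, and let $\Phi_t(u)$ be the end of the elementary path from $u$ with signed lengths $t\in\R^3$. Then $|\Phi_t(u)-u-t|\le|t|/2$, so $t\mapsto t+v-\Phi_t(u)$ preserves the ball $\{|t|\le2|v-u|\}$. By Brouwer's theorem, $\Phi_t(u)=v$ for some $t$ in this ball. We pass to the limit by Ascoli's theorem.
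\EPf

In particular, a short closed monotone path is trivial. Suppose next that $i$-arcs, arbitrarily parametrized, converge uniformly to a locally injective curve. Cutting them into small pieces and using the first claim with Ascoli's theorem, we see that the limit is an $i$-arc and that the lengths converge. Two facts follow. For $f\in G$, the length of $f(\gamma)$ depends continuously on the arc $\gamma$. Moreover $G$ is closed in the group of homeomorphisms, so it is compact if and only if it is equicontinuous.

\section{Automorphisms at a fixed scale}\label{section:scale}

The \emph{ratio} of a non-trivial arc under $f\in G$ is the length of its image divided by its own length. In this section, the constants in $O(\cdot)$ and the meaning of ``small'' never depend on the elements of $G$ under consideration.

\subsection{Approximation by linear maps}

\begin{lemma}\label{lemma:corner}
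Let $f\in G$. Let $\alpha$ be a $1$-arc and $\beta$ a $2$-arc with a common endpoint, of lengths $a$ and $b$, whose images have lengths $a'$ and $b'$. If $a,b,a',b'\le r$ with $r$ small, then
$$a'b'=ab+O(\omega(r)r^2).$$
\end{lemma}
\Pf
Put $\eta=\omega(r)r$. Exchanging $f$ and $f^{-1}$, it suffices to prove $ab\le a'b'+O(\eta r)$. Changing the signs of $X_1$ and $X_2$ if needed, we assume that both arcs are positive, that $\alpha$ goes from $p$ to $x$, and that $\beta$ goes from $x$ to $q$. We work in the adapted charts at $x$ and $f(x)$. Up to errors $O(\eta)$,
$$p=(-a,0,0),\quad q=(0,b,0),\quad f(p)=(-a',0,0),\quad f(q)=(0,b',0).$$
Let $C$ be a large constant. We may assume that $a,b\ge4C\eta$, since otherwise there is nothing to prove. We will locate the image of the box
$$Q=[-a+C\eta,-C\eta]\times[C\eta,b-C\eta]\times[-r,r].$$

Call a path \emph{admissible} if its $1$-arcs and $2$-arcs are positive and its $3$-arcs have total length at most $10r$. This property is preserved by $f$. By Lemma \ref{lemma:paths}, an admissible path contained in an adapted ball of radius $101r$ has length $O(r)$. Hence any subpath $\gamma$ of it, going from $u$ to $v$, satisfies
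\begin{equation}\label{eq:admissible}
v_1-u_1\ge-O(\eta),\qquad v_2-u_2\ge-O(\eta),\qquad v_3-u_3=\ell_3(\gamma)+O(\eta).
\end{equation}

We need to know that the images of certain paths stay in such a ball. Parametrize $\alpha$ by $[-a,0]$ and $\beta$ by $[0,b]$, and consider the following curves from $p$ to $q$:
\begin{itemize}
\item for $s\in[0,1]$, the concatenation of $\alpha|_{[-a,-sa]}$, of the segment $[\alpha(-sa),\beta(sb)]$ and of $\beta|_{[sb,b]}$;
\item for $z\in Q$, the broken line $[p,z]\cup[z,q]$.
\end{itemize}
They form a connected family, because the midpoint of $[p,q]$ lies in $Q$. If $C$ is large enough, each segment $[u,v]$ occurring here satisfies $v_i-u_i\ge2\omega(50r)|v-u|$ for $i=1,2$. Subdivide it finely and join consecutive points by Lemma \ref{lemma:paths}. The $1$-arcs and $2$-arcs so obtained are positive. As the segments of each curve have total norm at most $5r$, every curve $c$ of the family is a uniform limit of admissible paths through the same vertices.

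If $f(c)\subset B_{f(x)}(100r)$, then \eqref{eq:admissible} applies to the images of these paths, and gives $f(c)\subset B_{f(x)}(20r)$. This condition on $c$ is therefore open and closed. It holds for $s=0$, hence for the whole family. Applying \eqref{eq:admissible} before and after the vertex $z$, and using that $f$ preserves $\ell_3$, we obtain that $f(Q)$ lies within $O(\eta)$ of
$$[-a',0]\times[0,b']\times[-r,r].$$
Since $\mu(f(Q))=\mu(Q)$, the estimate \eqref{eq:omega} gives $2rab\le2ra'b'+O(\eta r^2)$.
\EPf

A single arc of moderate ratio now controls $f$ on a whole ball.

\begin{prop}\label{prop:linear}
Let $K\ge1$, $\lambda\in[K^{-1},K]$ and $f\in G$. Let $x$ be an endpoint of a $1$-arc of length $r$ and ratio $\lambda$, or of a $2$-arc of length $r$ and ratio $\lambda^{-1}$. If $r$ is small in terms of $K$, then in the adapted charts at $x$ and $f(x)$,
$$f(v)=D_\lambda v+O_K(\omega(r)r)\qquad\text{for }|v|\le Kr.$$
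In particular, the image of a $1$-arc (respectively $2$-arc) of length $s$ in $B_x(Kr)$ has length $\lambda s$ (respectively $\lambda^{-1}s$), up to $O_K(\omega(r)r)$.
\end{prop}
\Pf
Put $\eta=\omega(r)r$, and let constants depend on $K$. We first prove the following.

\smallskip
$(*)$ \emph{If $y$ is an endpoint of a $1$-arc of length $r$ whose image has length $\lambda r+O(\eta)$, then every $2$-arc from $y$ of length $s\le3Kr$ has an image of length $s'=\lambda^{-1}s+O(\eta)$.}

\smallskip\noindent
Lemma \ref{lemma:corner} gives this estimate as long as $s'\le4K^2r$. The estimate in turn implies $s'<4K^2r$, so $(*)$ follows by continuity in $s$. The same holds with the indices exchanged and $\lambda$ inverted.

Applying this twice at $x$, we get the announced lengths for the images of all $1$-arcs and $2$-arcs from $x$ of length at most $3Kr$. Join $x$ to $v$ by an elementary path $\gamma$ of length at most $2Kr$, so that $\ell(\gamma)=v+O(\eta)$. Extending its $1$-arc by a length $r$, we see that the origin $y$ of its $2$-arc satisfies the hypothesis of $(*)$. Thus $\ell(f(\gamma))=D_\lambda v+O(\eta)$. Both claims follow from Lemma \ref{lemma:paths}.
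\EPf

\subsection{Propagation of convergence}

The error in Proposition \ref{prop:linear} does not tend to zero when $f$ tends to the identity, and it would accumulate along a chain of balls. We get around this by applying the proposition to many powers of the same map.

\begin{lemma}\label{lemma:measure}
Let $r\le r'$ be small, and let $g_k\in G$ send $B_x(r)$ into $B_x(r')$. If $g_k\to\id$ in measure on $B_x(r)$, then $g_k\to\id$ locally uniformly in the interior of $B_x(r)$.
\end{lemma}
\Pf
Let $z$ range over a compact subset of the interior, and let $\delta$ be small. For $k$ large, independently of $z$, the balls of radius $\delta/10$ around $z\pm\delta(1,1,1)$ contain points $z_\pm$ that $g_k$ moves by less than $\delta$. Lemma \ref{lemma:paths} gives a monotone path of type $(1,1,1)$ in $B_x(r)$, going from $z_-$ to $z_+$ through $z$. Its image is monotone, lies in $B_x(r')$, and has endpoints within $O(\delta)$ of $z$. It therefore has length $O(\delta)$, and $|g_k(z)-z|=O(\delta)$.
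\EPf

\begin{lemma}\label{lemma:propagation}
If $g_k\in G$ converges uniformly to the identity on a non-empty open set, then it does so on $M$.
\end{lemma}
\Pf
Let $U$ be the open set of points near which the convergence is uniform. We show that $B_x(r)\subset U$ implies $B_x(2r)\subset U$ when $r$ is small. It follows that $U$ contains a ball of fixed radius around each of its points, so that $U=M$.

Fix $N\ge1$. For $0\le n\le N$, the maps $g_k^n$ converge uniformly to the identity on $B_x(r)$. For $k$ large, a $1$-arc of length $r/2$ from $x$ thus has ratio $1+O(\omega(r))$ under $g_k^n$. By Proposition \ref{prop:linear}, if $r$ is smaller than a constant independent of $N$, then for $k$ large
\begin{equation}\label{eq:powers}
|g_k^n(v)-v|\le r\qquad\text{for }v\in B_x(100r)\text{ and }0\le n\le N.
\end{equation}

Write $g=g_k$. For $y\in B_x(4r)$, join $y$ to $g(y)$ by an elementary path $\gamma\subset B_x(50r)$. The concatenation of $\gamma,g(\gamma),\dots,g^{N-1}(\gamma)$ is monotone and lies in $B_x(101r)$. It has length $O(r)$, so
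$$\sum_{n=0}^{N-1}|g^{n+1}(y)-g^n(y)|=O(r).$$
By \eqref{eq:powers} and Brouwer's theorem, $g^n(B_x(4r))\supset B_x(3r)$. Integrating over $B_x(4r)$ and using the invariance of $\mu$, we get
$$\int_{B_x(3r)}|g_k(y)-y|\,d\mu(y)=O(1/N)$$
for $k$ large. As $N$ is arbitrary, $g_k\to\id$ in measure on $B_x(3r)$, and Lemma \ref{lemma:measure} concludes.
\EPf

\subsection{Existence of hyperbolic automorphisms}

\begin{prop}\label{prop:hyperbolic}
Every non-equicontinuous subgroup $H$ of $G$ contains a hyperbolic element.
\end{prop}
\Pf
Fix a small $r$.

\smallskip
1) \emph{For some $f\in H$, no $1$-arc of length $r$ has its ratio in $[1/4,4]$.}
Assume the contrary, and let $(f_k)$ be any sequence in $H$. Choose for each $k$ such an arc, with origin $x_k$ and ratio $\lambda_k$. After extraction, $x_k\to x$, $f_k(x_k)\to x'$ and $\lambda_k\to\lambda$. By Proposition \ref{prop:linear}, for $k$ large we have, in the adapted charts at $x$ and $x'$,
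$$|f_k(v)-D_\lambda v|\le r\qquad\text{for }|v|\le100r.$$
By Brouwer's theorem, $B_{x'}(r)\subset f_k(B_x(10r))\subset B_{x'}(41r)$.

For $\sigma\in\{\pm1\}^3$, the linear form $l_\sigma(v)=\sum\sigma_iv_i$ increases along monotone paths of type $\sigma$ in these charts. Suppose that $u,v\in B_x(10r)$ satisfy $\sigma_i(v_i-u_i)\ge|v-u|/4$ for all $i$. The elementary path from $u$ to $v$ given by Lemma \ref{lemma:paths} is then of type $\sigma$, so $l_\sigma(f_k(u))\le l_\sigma(f_k(v))$. The functions $l_\sigma\circ f_k$ are thus uniformly bounded, and non-decreasing in all directions of a fixed open cone. They are bounded in $BV$, hence relatively compact in $L^1(B_x(10r))$. Since the $l_\sigma$ span all linear forms, we may assume that $(f_k)$ is Cauchy in measure on $B_x(10r)$.

As $\mu$ is invariant, $f_l\circ f_k^{-1}\to\id$ in measure on $B_{x'}(r)$ when $k,l\to\infty$. By Lemmas \ref{lemma:measure} and \ref{lemma:propagation}, this convergence is uniform on $M$. Equivalently, $(f_k)$ is uniformly Cauchy. Every sequence of $H$ thus has a uniformly convergent subsequence, which contradicts our hypothesis.

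\smallskip
2) \emph{Replacing $f$ by $f^{-1}$ if needed, all $1$-arcs of length $r$ have ratio greater than $4$.}
The solutions of a continuous differential equation with a given initial value, on a short compact time interval, form a compact connected set for the uniform topology. This is the Kneser--Hukuhara theorem, see \cite{Ar}. The compact space of positive $1$-arcs of length $r$ thus maps onto $M$ with connected fibers, and is connected. The ratio is continuous on it, so it is everywhere greater than $4$ or everywhere less than $1/4$. In the second case, arcs of length at most $4r$ have images shorter than $r$, and we take $f^{-1}$.

\smallskip
3) \emph{All $2$-arcs of length $r$ have ratio at least $3$ under $f^{-1}$.}
By Proposition \ref{prop:linear} and 2), none of them has its ratio under $f$ in $[1/3,3]$. If one had ratio greater than $3$, we would find a $1$-arc and a $2$-arc with the same origin, of lengths at most $r$, whose images both have length $3r$. This contradicts Lemma \ref{lemma:corner}. All these ratios are therefore less than $1/3$, and the claim follows as in 2).

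\smallskip
4) \emph{$f$ is hyperbolic.}
Let $i\in\{1,2\}$, $g\in G$ and $s\le r$, and assume that all $i$-arcs of length $s$ have ratio at least $3$ under $g$. Then all $i$-arcs of length $s/2$ have ratio at least $2$. Otherwise some arc of length $s$ would have an initial subarc of length at least $s/2$ and of ratio exactly $2$. Its own ratio would be $2+O(\omega(s))$ by Proposition \ref{prop:linear}, which is impossible. Consequently, all $i$-arcs of length $s/2$ have ratio at least $3$ under $g^2$.

By induction, all $1$-arcs of length $2^{-k}r$ have ratio at least $3$ under $f^{2^k}$. All longer $1$-arcs then have ratio at least $3/2$. Hence $f^{-2^k}$ sends a $1$-arc of length $L$ to one of length at most $\max(2^{-k}r,2L/3)$. For fixed $k$, the arcs $f^{-j}(\alpha)$, with $0\le j<2^k$ and $\alpha$ of length at most $1$, have bounded length. So $f^{-n}(\alpha)$ has length at most $2^{-k}r$ for all large $n$, uniformly in $\alpha$. By 3), the same argument applies to $2$-arcs and positive iterates.
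\EPf

\section{Proof of Theorem \ref{thm:C0}}\label{section:C0}

By Proposition \ref{prop:hyperbolic}, the hypothesis provides a hyperbolic element $f\in G$, which we may take to be the lift of a topological automorphism of the initial manifold. The arguments below apply to any such $f$.

\subsection{Integrability and the Reeb flow}

The definition of hyperbolicity and the continuity of finitely many iterates have two consequences. All forward images of a sufficiently short $2$-arc are short. The forward images of a non-trivial $1$-arc have unbounded length. Symmetric statements hold for $f^{-1}$.

\begin{lemma}\label{lemma:expansive}
For every small $\rho>0$ there is $\delta>0$ with the following properties.
\begin{enumerate}
\item If $d(f^n(x),f^n(y))$ is at most $\delta$ for all $n\ge0$ and tends to $0$, then $x$ and $y$ are joined by a $2$-arc of length at most $\rho$. The same holds for $f^{-1}$ and $1$-arcs.
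\item If $d(f^n(x),f^n(y))\le\delta$ for all $n\in\Z$, then $x$ and $y$ are joined by a $3$-arc of length at most $\rho$.
\end{enumerate}
\end{lemma}
\Pf
Fix a small $r$. Take $\rho$ so small that $f^{\pm1}$ sends elementary paths whose arcs have length at most $\rho$ to paths of length at most $r$. By Lemma \ref{lemma:paths}, the endpoints of a monotone path with length in $[\rho,r]$ are at distance at least some $c>0$. Choose $\delta<c$ so that any two points $x,y$ at distance at most $\delta$ are joined by an elementary path $\gamma$ whose arcs have length at most $\rho$. We also require that this bound persist for the forward images of the $2$-arc and the backward images of the $1$-arc.

Suppose that the $1$-arc of $\gamma$ is non-trivial, and let $n\ge1$ be the first time at which its image is longer than $\rho$. Then $f^n(\gamma)$ has length in $[\rho,r]$, so $d(f^n(x),f^n(y))>\delta$. Hence the $1$-arc is trivial if the forward orbits stay $\delta$-close. In that case the length of $f^n(\gamma)$ tends to $|\ell_3(\gamma)|$, so the orbits are asymptotic only if the $3$-arc is trivial too. The same reasoning for $f^{-1}$ completes the proof.
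\EPf

The next statement is known for partially hyperbolic diffeomorphisms with neutral center, as far as integrability is concerned (see \cite{HHU,BZ}).

\begin{prop}\label{prop:flow}
The fields $X_1$, $X_2$ and $R$ are uniquely integrable. The flow $(\varphi^t)$ of $R$ lies in the center of $G$.
\end{prop}
\Pf
Take two very short $i$-arcs from $x$ of the same sign. Let $y$ and $y'$ be points on them with the same $i$-th coordinate in the adapted chart at $x$. Lemma \ref{lemma:expansive} shows that $y$ and $y'$ are joined by a short $i$-arc. The $i$-th coordinate is strictly monotone along this arc, so $y=y'$. This proves uniqueness. Thus $R$ has a continuous flow, and it commutes with $G$ by definition.

Since $\varphi^t$ commutes with $f$ and is uniformly continuous, the first part of Lemma \ref{lemma:expansive} shows that it sends short $i$-arcs into $i$-arcs for $i=1,2$. It preserves their orientation by continuity in $t$.

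It remains to see that $\varphi^t$ preserves $\mu$. A partition of unity and convolutions give smooth forms $\theta_k$ such that $\theta_k\to\theta$ and $d\theta_k\to d\theta$ uniformly. For $k$ large they are contact forms, and their Reeb fields converge uniformly to $R$. By uniqueness, their Reeb flows converge uniformly to $\varphi^t$ for each $t$. These flows preserve $\theta_k\wedge d\theta_k$, and we pass to the limit.
\EPf

\subsection{The two cases}

If $(\varphi^t)$ is not equicontinuous, Proposition \ref{prop:hyperbolic} shows that some $\varphi^T$ is hyperbolic. This is the first case of the theorem. We assume from now on that $(\varphi^t)$ is equicontinuous.

\begin{lemma}\label{lemma:periodic}
The Reeb flow is a free action of a circle $\R/T\Z$.
\end{lemma}
\Pf
By equicontinuity, there are arbitrarily large $t$ such that $g=\varphi^t$ is $\delta$-close to the identity. As $g$ commutes with $f$, Lemma \ref{lemma:expansive} gives $g(x)=\varphi^{\tau(x)}(x)$ for a unique $\tau(x)\in[-\rho,\rho]$. The function $\tau$ is constant on Reeb orbits.

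Let $y$ lie on a very short $i$-arc from $x$, with $i=1,2$. The points $g(y)=\varphi^{\tau(y)}(y)$ and $\varphi^{\tau(x)}(y)$ both lie on a short $i$-arc through $g(x)$. They are also joined by a $3$-arc of length $|\tau(x)-\tau(y)|$. Short closed monotone paths being trivial, $\tau(y)=\tau(x)$. By Lemma \ref{lemma:paths}, $\tau$ is constant. So $\varphi^{t-\tau}=\id$, and the flow has a least period $T>0$.

If $\varphi^s$ fixes a point $x$, it has finite order, because the stabilizer of $x$ in $\R/T\Z$ is finite. On the parametrized orbit of $X_i$ through $x$, it acts as an increasing homeomorphism of $\R$ of finite order, hence trivially. Its fixed set is therefore saturated by arcs, and equals $M$.
\EPf

\noindent{\em End of the proof of Theorem \ref{thm:C0}.}
Small discs transverse to $R$ are local sections of the action. So $M$ is a principal circle bundle over a closed orientable topological surface $\Sigma$, on which $f$ induces a homeomorphism $\bar f$.

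Two nearby points of $\Sigma$ have lifts joined by a short $1$-arc followed by a short $2$-arc. As the action is free, nearby points of one fiber are joined by a short $3$-arc. Thus, for $r$ small, the endpoints of such a two-arc path of length in $[\rho,r]$ lie on different fibers. By compactness, their projections are a definite distance apart. The proof of Lemma \ref{lemma:expansive} now shows that the local stable sets of $\bar f$ are contained in projections of short $2$-arcs, that the local unstable sets are contained in projections of short $1$-arcs, and that $\bar f$ is expansive.

By the theorem of Hiraide and Lewowicz \cite{Hi,Le}, an expansive homeomorphism of a closed orientable surface is conjugate to a hyperbolic automorphism of $\T^2$, or to a pseudo-Anosov map in genus at least two. The latter has a singular point, whose local stable sets contain a tripod, so it is excluded. Hence $\Sigma=\T^2$, and the leaves of $E^1$ and $E^2$ project onto the unstable and stable leaves of $\bar f$.

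If the bundle were trivial, some smooth closed one-form $\xi$ on $M$ would have integral $1$ on the fibers. Orienting $M$ by $\theta\wedge d\theta$ and using the invariance of $\mu$, we would get
$$0=\int_M\xi\wedge d\theta=\int_M\xi(R)\,d\mu=\frac{\mu(M)}T,$$
which is absurd.
\EPf

\section{Proof of Theorems \ref{thm:Dini} and \ref{thm:C11}}\label{section:regular}

\subsection{Infinitesimal hyperbolicity}

\begin{lemma}\label{lemma:Dini}
Assume that $\Tm$ is Dini, or that $E^1$ and $E^2$ are $\cc^1$.
\begin{enumerate}
\item Every $g\in G$ close enough to the identity belongs to $\Aut(\Tm)$, and $\lambda_g\to1$ uniformly when $g\to\id$.
\item If $f\in G\cap\Aut(\Tm)$ is hyperbolic, then $\lambda_{f^n}>1$ everywhere for $n$ large.
\end{enumerate}
\end{lemma}
\Pf
\emph{The Dini case.} Let $g\in G$. Fix a $1$-arc from $x$, and let $h_x(s)$ be the ratio of its initial subarc of length $s$. If $s$ is small and $h_x(s)\in[1/4,4]$, Proposition \ref{prop:linear} gives $|h_x(s')-h_x(s)|\le C\omega(s)$ for $s'\in[s/2,s]$. By the Dini condition,
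$$\tilde\omega(r)=C\sum_{j\ge0}\omega(2^{-j}r)$$
tends to $0$ with $r$. Suppose that $r$ is small and $h_x(r)\in[1/3,3]$. By induction on the dyadic scale, $h_x$ stays in $[1/4,4]$ on $(0,r]$ and has a limit $\lambda(x)$ at $0$, with
\begin{equation}\label{eq:Dini}
|\lambda(x)-h_x(s)|\le\tilde\omega(s)\qquad\text{for }0<s\le r.
\end{equation}
Proposition \ref{prop:linear}, applied at every scale $s$, then shows that $g$ is differentiable at $x$ with differential $D_{\lambda(x)}$.

Fix a small $r$. If $g$ is close enough to the identity, then $h_x(r)=1+O(\omega(r))$ for all $x$, so the above applies everywhere. We have $h_y(s)=h_x(s)+O(\omega(s))$ for $y\in B_x(s)$ by Proposition \ref{prop:linear}, so $\lambda$ is continuous by \eqref{eq:Dini}. Thus $g\in\Aut(\Tm)$ and $\lambda_g=1+O(\tilde\omega(r))$. This proves the first claim.

For the second, take $n$ so large that all $1$-arcs of length $r$ have ratio greater than $3$ under $g=f^n$. If $\lambda_g(x)\le1$, then $h_x(s)=3$ for some $s<r$. Now \eqref{eq:Dini} gives $\lambda_g(x)\ge3-\tilde\omega(s)>1$, a contradiction.

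\smallskip
\emph{The $\cc^1$ case.} Fix $i\in\{1,2\}$. Let $(\psi^s)$ be the flow of the positive unit vector field of $E^i$, and $J(x,s)$ the Jacobian of $\psi^s$ at $x$ with respect to $\mu$. Put $m(x,s)=\int_0^sJ(x,u)\,du$. In a flow box, the conditional measure of $\mu$ on the plaque $s\mapsto\psi^s(x)$ is proportional to $dm(x,\cdot)$, and it depends continuously on the plaque.

For $g\in G$, write $g(\psi^s(x))=\psi^{\sigma(x,s)}(g(x))$ with $\sigma$ continuous and $\sigma(x,0)=0$. As $g$ preserves $\mu$, it sends conditional measures to multiples of conditional measures. This holds for almost every plaque, hence for all of them by continuity. Therefore
$$m(g(x),\sigma(x,s))=c(x)\,m(x,s)$$
for some $c(x)>0$. Taking $s=1$ shows that $c$ is continuous, and letting $s\to0$ shows that $c(x)=\partial_s\sigma(x,0)$. So $g$ has continuous derivatives along $X_1$, $X_2$ and $X_3$. By Lemma \ref{lemma:paths} it is $\cc^1$, and for $i=1$ we have $c=\lambda_g$.

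If $g\to\id$, then $\sigma(\cdot,1)\to1$ and $c\to1$ uniformly. If $i=1$ and $g=f^{-n}$ with $n\to+\infty$, then $\sigma(\cdot,1)\to0$ and $c\to0$ uniformly. Both claims follow.
\EPf

\noindent{\em Proof of Theorem \ref{thm:Dini}.}
By Lemma \ref{lemma:Dini}, $G\cap\Aut(\Tm)$ is an open, hence closed, subgroup of $G$. So the non-compact group $\Aut(\Tm)$ is not equicontinuous. Proposition \ref{prop:hyperbolic} gives a hyperbolic $f\in G\cap\Aut(\Tm)$, and after passing to a power we have $\lambda_f>1$ everywhere. We apply section \ref{section:C0} to this $f$. The first part of Lemma \ref{lemma:Dini} shows that $\varphi^t\in\Aut(\Tm)$ for all $t$, and that $(t,x)\mapsto\varphi^t(x)$ is $\cc^1$.

If some $\varphi^T$ is hyperbolic, the second part shows that a power of it uniformly expands $E^1$ and contracts $E^2$, so the flow is Anosov. Otherwise the flow is a free $\cc^1$ circle action preserving $\Tm$. Then $\theta$ is a connection form, $d\theta$ descends to an area form on the base, and $E^1$, $E^2$ descend to line fields. The induced map $\bar f$ preserves them, and is Anosov since $\lambda_f>1$.
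\EPf

\subsection{Constant curvature in class $\cc^{1,1}$}

We now assume the hypotheses of Theorem \ref{thm:C11}, with $E^2$ of class $\cc^{1,1}$, the other case being symmetric. The structure is Dini. So the Reeb flow is a $\cc^1$ flow of automorphisms, and there is an automorphism $f$ with $\lambda_f>1$. Locally, the space of Reeb orbits is a Lorentzian surface, whose curvature is \emph{a priori} only a distribution. We show that it is a bounded function, then that it is constant.

\smallskip
1) \emph{Product charts.} Let $(\psi^s)$ be the flow of a positive $\cc^{1,1}$ vector field spanning $E^2$. Given $p\in M$, let $\alpha$ be the orbit of $X_1$ with $\alpha(0)=p$. Near the origin, $S(x,s)=\psi^s(\alpha(x))$ is a $\cc^{1,1}$ surface transverse to $R$. Since the coframe is Lipschitz,
$$S^*\theta^1=A\,dx,\qquad S^*\theta^2=B\,(ds-q\,dx),$$
with $A$, $B$, $q$ Lipschitz and $A,B>0$. Let $u(x,y)$ solve $\partial_xu=q(x,u)$ with $u(0,y)=y$. We call
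$$(x,y,z)\longmapsto\varphi^z\big(S(x,u(x,y))\big)$$
the \emph{product chart} at $p$. It is bi-Lipschitz, with size and constants independent of $p$, and its coordinate $x$ is a $\cc^1$ function on $M$.

As $\varphi^z$ is an automorphism, $x$ is constant along $2$-arcs and $3$-arcs, and $y$ is constant along $1$-arcs and $3$-arcs. Almost everywhere, $dx$ and $dy$ are positive multiples of $\theta^1$ and $\theta^2$, and
$$d\theta=\rho(x,y)\,dx\wedge dy,\qquad\rho=AB\,\partial_yu.$$
The function $\log\rho$ is bounded. Gronwall's lemma, applied to $u(x,y)-u(x,y')$, gives
\begin{equation}\label{eq:Lip}
|\log\rho(x,y)-\log\rho(x',y)|\le C|x-x'|\quad\text{almost everywhere.}
\end{equation}
Changes of product charts, and the map $f$, act locally on the first two coordinates by $(x,y)\mapsto(h_1(x),h_2(y))$. Here the $h_i$ are increasing and bi-Lipschitz, and the area $\rho\,dx\,dy$ is preserved.

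\smallskip
2) \emph{The curvature is bounded.} For a rectangle $Q$ in the $(x,y)$-plane of a product chart, put
$$\nu(Q)=\mathop{\rm ess\,sup}_{(x,y),(x',y')\in Q}\left|\log\frac{\rho(x,y)\rho(x',y')}{\rho(x',y)\rho(x,y')}\right|.$$
The factors $h_1'$ and $h_2'$ cancel in this quotient. So $\nu$, like the area, is invariant under changes of charts and under $f$. We claim that $\nu(Q)\le C\area(Q)$ for small rectangles.

We may assume that $Q=[0,w]\times[0,h]$ in the product chart at some $p$. Then $w$ is the length of a $1$-arc from $p$, and $h$ is comparable to the length of a $2$-arc from $p$. Fix a small $\delta$. If $w,h\le\delta$, then $f^{-1}$ sends $Q$ to a rectangle of the same form in the chart at $f^{-1}(p)$. Under iteration the width decreases, and the height eventually exceeds $\delta$. Let $Q'$ be the first iterate whose height exceeds $\delta$, and $w'$ its width. By \eqref{eq:Lip},
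$$\nu(Q)=\nu(Q')\le2Cw'\le C'\area(Q')=C'\area(Q),$$
which proves the claim. It follows that, in the sense of distributions,
\begin{equation}\label{eq:Liouville}
\partial_x\partial_y\log\rho=k\rho\qquad\text{with }k\in L^\infty.
\end{equation}

\smallskip
3) \emph{The curvature is constant.} The mixed differences of $\log\rho$ and the area are invariant. So the functions $k$ glue to an $f$-invariant function in $L^\infty(M)$, which is constant along the Reeb flow. We apply Hopf's argument. The forward Birkhoff averages of continuous functions are constant along the leaves of $E^2$, and they are dense among the invariant functions of $L^2(\mu)$. Hence $k$ agrees almost everywhere with a function constant on these leaves. The same holds for $E^1$, using backward averages. The three foliations are Lipschitz, so $k$ is almost everywhere constant by Fubini's theorem.

\smallskip
4) \emph{Local model.} By \eqref{eq:Liouville},
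$$\log\rho=a(x)+b(y)+k\int_0^x\!\!\int_0^y\rho,$$
where $b$ is bounded, and $a$ is Lipschitz by \eqref{eq:Lip}. Replace $x$ by $\int_0^xe^a$ and $y$ by $\int_0^ye^b$. The function $x$ is still $\cc^1$, and now $\rho=\exp(k\int_0^x\!\int_0^y\rho)$. Near the origin, this equation has the unique bounded solution
$$\rho_k=(1-kxy/2)^{-2}.$$
Since $\theta^1\wedge\theta^2=\rho_k\,dx\wedge dy$, the form $dy$ is almost everywhere a continuous multiple of $\theta^2$. So $y$ is $\cc^1$.

The form $\xi_k=x(1-kxy/2)^{-1}dy$ satisfies $d\xi_k=\rho_k\,dx\wedge dy$. Thus $\theta-\xi_k$ is continuous and closed, and equals $dz$ for a new $\cc^1$ function $z$. In the $\cc^1$ chart $(x,y,z)$,
$$\theta=dz+\xi_k,\qquad E^1=\ker\theta\cap\ker dy,\qquad E^2=\ker\theta\cap\ker dx.$$

\smallskip
\noindent{\em End of the proof of Theorem \ref{thm:C11}.}
A local $\cc^1$ automorphism of this model has the form $(h_1(x),h_2(y),z+h_3(x,y))$. With $h=(h_1,h_2)$, it satisfies
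$$h_1'(x)h_2'(y)=\frac{\rho_k}{\rho_k\circ h},\qquad dh_3=\xi_k-h^*\xi_k,$$
so it is smooth by induction on its regularity. Our charts therefore form a smooth atlas, $\cc^1$-compatible with the original one, in which $\Tm$ and all its automorphisms are smooth. The construction is local, so this also holds on the initial manifold, before passing to the covering of paragraph \ref{subsection:paths}. We conclude by Theorem \ref{thm:FMV}.
\EPf

\appendix
\section{Proof of Proposition \ref{prop:sharp}}

We slow down a linear Anosov map at its fixed point, as in Katok's construction \cite{K}. The slowing is spread over all scales, at a rate prescribed by $\omega$, so that the invariant directions remain continuous.

\smallskip
1) \emph{The diffeomorphism.} Let $A\in\SL(2,\Z)$ have eigenvalues $e^{\pm\chi}$ with $\chi>0$. We endow $\T^2$ with a flat metric for which the eigencoordinates $(x,y)$ are orthonormal. In this appendix, $|p|$ is the distance from $p$ to $0$. Let $b$ be a smooth non-increasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a large integer $m$, put
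$$\psi(p)=\chi\exp\Big(-\sum_{j\ge m}\omega(2^{-j})\,b(2^j|p|)\Big),\qquad\varepsilon(r)=\min\big(\omega(r),\omega(2^{-m})\big).$$
The modulus $\varepsilon$ is uniformly small when $m$ is large. All constants below are independent of $m$.

Since $\omega$ is not Dini, $\psi$ is continuous with $\psi(0)=0$. It equals $\chi$ for $|p|\ge2^{1-m}$. Away from $0$ it is smooth and positive, and
$$\|D^n\psi(p)\|\le C\varepsilon(|p|)\psi(p)|p|^{-n}\qquad(n=1,2,3).$$
The Hamiltonian vector field $V$ of $xy\psi$ on $\R^2$ is thus $\cc^1$. Writing $\psi=\psi(p)$ and $\varepsilon=\varepsilon(|p|)$, it satisfies
$$DV(p)=\psi\big(\diag(1,-1)+O(\varepsilon)\big),\qquad D^2V(p)=O(\varepsilon\psi/|p|).$$
Its time-one map equals $A$ outside a small disc, and defines an area-preserving $\cc^1$ diffeomorphism $\bar f$ of $\T^2$ homotopic to $A$.

Along an orbit segment of duration one, $|p|$ varies by a bounded factor and $\psi$ by a factor $1+O(\varepsilon)$. Hence $D\bar f(0)=\id$, and for $p\ne0$,
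\begin{equation}\label{eq:slow}
D\bar f(p)=\diag(e^\psi,e^{-\psi})+O(\varepsilon\psi),\qquad D^2\bar f(p)=O(\varepsilon\psi/|p|).
\end{equation}
The function $\psi$ also varies by a factor $1+O(\varepsilon)$ on the ball of radius $|p|/2$ around $p$. So for $m$ large and $c>0$ a small constant,
\begin{equation}\label{eq:distances}
|\bar f(p)|\ge e^{-5\psi/4}|p|,\qquad d(\bar f(p),\bar f(q))\ge e^{-5\psi/4}d(p,q)\quad\text{if }d(p,q)\le c|p|.
\end{equation}

\smallskip
2) \emph{The invariant line fields.} Let $T_p$ be the action of $D\bar f(p)$ on slopes in $[-1,1]$. By \eqref{eq:slow}, for $m$ large,
$$|T_p(0)|\le C\varepsilon\psi,\qquad|T_p'|\le e^{-7\psi/4},\qquad\|\partial_pT_p\|\le C\varepsilon\psi/|p|.$$
Choose $L_0$ such that $e^{-7s/4}L_0+Cs\le e^{-5s/4}L_0$ for all $s\in[0,\chi]$. Let $L\ge L_0$ be a large constant, and take $m$ so large that $L_0\varepsilon\le1/2$. Let $\mathcal S$ be the compact convex set of functions $t$ on $\T^2$ such that, for all $p$ and $q$,
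$$|t(p)|\le L_0\,\varepsilon(|p|),\qquad|t(p)-t(q)|\le L\,\varepsilon(d(p,q)).$$

We check that the graph transform, defined by $(\Gamma t)(\bar f(p))=T_p(t(p))$, preserves $\mathcal S$. By \eqref{eq:distances} and the concavity of $\varepsilon$,
$$|T_p(t(p))|\le(e^{-7\psi/4}L_0+C\psi)\,\varepsilon(|p|)\le L_0\,\varepsilon(|\bar f(p)|),$$
which is the first condition. If $d=d(p,q)\le c|p|$, concavity gives $\varepsilon(|p|)d/|p|\le\varepsilon(d)$, so
$$|T_p(t(p))-T_q(t(q))|\le(e^{-7\psi/4}L+C\psi)\,\varepsilon(d)\le L\,\varepsilon\big(d(\bar f(p),\bar f(q))\big).$$
If $d\ge c|p|$, then $|\bar f(p)|$ and $|\bar f(q)|$ are $O(d(\bar f(p),\bar f(q)))$, and the second condition follows from the first when $L$ is large.

By Schauder's theorem, $\Gamma$ has a fixed point. This is an invariant line field of modulus $O(\omega)$ and of slope at most $1/2$ in absolute value. The same argument for $\bar f^{-1}$, with $x$ and $y$ exchanged, gives a second one, transverse to the first. By paragraph \ref{subsection:examples}, they lift to a strict path structure with $\theta$ smooth, periodic Reeb flow and non-equicontinuous automorphism group.

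\smallskip
3) \emph{There is no Anosov system.} The Reeb flow is periodic, so it is not Anosov. Suppose that the two line fields were the invariant directions of a $\cc^1$ Anosov diffeomorphism of $\T^2$. Such a diffeomorphism is conjugate to a linear one by a homeomorphism $h$, and $h^{\pm1}$ are H\"older \cite[Theorems 18.6.1 and 19.1.2]{KH}.

The map $F=h\circ\bar f\circ h^{-1}$ then preserves two transverse irrational linear foliations. In the corresponding coordinates, it lifts to a map $(F_1(x),F_2(y))$. Each $F_i-F_i(0)$ is continuous and additive on a dense subgroup of $\R$, so $F$ is affine. It is hyperbolic, because $\bar f$ acts hyperbolically on homology. Some non-constant orbit of $F$ thus converges exponentially fast to $h(0)$. Since $h^{-1}$ is H\"older, some non-constant orbit of $\bar f$ converges exponentially fast to $0$. This contradicts $D\bar f(0)=\id$.
\EPf

\begin{rmk}
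These examples belong to the second case of Theorem \ref{thm:C0}. We do not know whether the Reeb flow in the first case must be Anosov when $\theta$ is smooth and the line fields are only continuous.
\end{rmk}

\end{document}
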